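\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\shift}{\mathsf\Sigma}
\newcommand{\D}{\mathsf D}
\newcommand{\cF}{\mathsf F}
\newcommand{\cV}{\mathsf V}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\wk}{\widetilde k}
\newcommand{\lol}{\ell\ell_R}
\newcommand{\lev}{\operatorname{level}_R^k}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\cnr}{\operatorname{cf-rank}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gind}{gind}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\chr}{char}

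\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The least level of a perfect complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every commutative noetherian local ring we determine the least level, with respect to the residue field, of a non-zero perfect complex. This gives the best possible constant in the inequality for levels that underlies the bounds of Avramov, Buchweitz, Iyengar, and Miller, and of Briggs, Grifo, and Pollitz, on Loewy lengths of homology. In positive residue characteristic the answer is one more than the greatest number of ghosts into which the surjection onto the residue field can be factored. In characteristic zero that formula fails, and a corrected one is proved. As a consequence, the sum of the Loewy lengths of the homology modules of a non-zero perfect complex exceeds the depth of the Ext algebra, and over a Koszul algebra it exceeds the regularity.
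\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the question of how small the homology of a finite free complex over a local ring can be.

Let $(R,\fm,k)$ be a commutative noetherian local ring. The \emph{Loewy length} $\lol M$ of a module $M$ is the least $i$ with $\fm^iM=0$. A complex $F$ is \emph{finite free} if it is a bounded complex of finitely generated free modules. Its \emph{level} $\lev F$ counts the steps needed to build it from $k$ in the derived category $\D(R)$; see \ref{levels}. The main result of Avramov, Buchweitz, Iyengar, and Miller \cite[10.1]{ABIM} states that if $\HH(F)\ne0$, then
\[
\sum_{n\in\mathbb Z}\lol\HH_n(F)\ \ge\ \lev F\ \ge\ \cnr R+1\,,
\]
where $\cnr R$ is the conormal free rank of $R$. Briggs, Grifo, and Pollitz \cite[Theorem C]{BGP} replaced $\cnr R$ by the codimension of the cohomological support variety $\mathrm V_R(R)$; see \cite[\S8]{KLS} for another approach. This is the strongest earlier bound that we know of. Both bounds come from cohomology operators of degree two, and for many singular rings both are equal to $1$.

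We find the best constant in the second inequality, for every ring. A morphism $f$ in $\D(R)$ is a \emph{ghost} if $\Ext_R(k,f)=0$. When $\chr k>0$, the \emph{ghost index} of $R$ is the number
\[
\gind R=\sup\{n\mid \text{the surjection $R\to k$ is a composition of $n$ ghosts}\}\,.
\]
When $\chr k=0$ the definition is modified by using the even part of the homotopy Lie algebra of $R$; see \ref{index}. In either case $\gind R$ is at least the supremum displayed above.

\begin{itheorem}\label{i:main}
If $F$ is a finite free complex with $\HH(F)\ne0$, then
\[
\sum_{n\in\mathbb Z}\lol\HH_n(F)\ \ge\ \lev F\ \ge\ \gind R+1\,.
\]
Over every local ring the second inequality is an equality for some such $F$.
\end{itheorem}

It follows that $\gind R\ge\codim\mathrm V_R(R)\ge\cnr R$. The next result supplies estimates of a different kind. In it, the depth of the graded algebra $U=\Ext_R(k,k)$ is the least $i$ with $\Ext^i_U(k,U)\ne0$.

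\begin{itheorem}\label{i:estimates}
Every local ring satisfies $\gind R\ge\depth\Ext_R(k,k)$.

If $R$ is the localization of a commutative Koszul algebra $G$ at its irrelevant ideal, then $\gind R$ equals the Castelnuovo--Mumford regularity $\reg G$.
\end{itheorem}

For example, over the tensor product of $m$ copies of $k[x,y]/(x,y)^2$ the earlier bounds are $1$, while ours is $m+1$ and is attained by the sum of Loewy lengths. For \emph{modules} of finite projective dimension, a lower bound by regularity is due to KC and Pollitz \cite{KP} when the associated graded ring of $R$ is Cohen--Macaulay, and to \cite[1.1]{ABIM} when $R$ is also Gorenstein. In that generality it does not extend to complexes, as the Koszul complex over $k[x]/(x^3)$ shows. By Theorem \ref{i:estimates} it does extend over Koszul algebras, Cohen--Macaulay or not.

The inequality in Theorem \ref{i:main} rests on the Ghost Lemma and a trace argument. Most of the work goes into attaining the bound, which the Koszul complex need not do. For this we decide when a morphism out of $R$ is killed by a non-zero perfect complex. In positive characteristic the answer reads as follows.

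\begin{itheorem}\label{i:kill}
Assume $\chr k>0$. If a morphism $g\colon R\to Y$ in $\D(R)$ satisfies $\HH_0(g\lot_Rk)=0$, then $g\otimes_RB=0$ for some commutative DG $R$-algebra $B$ that is finite free as a complex and has $\HH_0(B)=k$.
\end{itheorem}

This should be compared with Hopkins' tensor nilpotence theorem \cite{Ho}, whose conclusion concerns a high tensor power of a morphism. In \cite{AIN} such powers are related to levels with respect to $R$. Here no power is taken. In characteristic zero there is an obstruction, identified in Theorem \ref{kill}, and it does affect levels:

\begin{itheorem}\label{i:char}
There is an artinian $k$-algebra, defined by the same equations over every field $k$, for which the least level of a non-zero perfect complex is $4$ when $\chr k=0$, and is at most $3$ otherwise. Its surjection onto $k$ is never a composition of three ghosts.
\end{itheorem}

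We do not determine the least value of the sum of Loewy lengths over every ring. It equals $\gind R+1$ for complete intersections, and for Cohen--Macaulay Koszul algebras over infinite fields. It can be larger, for reasons that levels do not detect; see Example \ref{sum}.

The ghost index is introduced in Section \ref{s:index}. Theorem \ref{i:kill} and its counterpart in characteristic zero are proved in Section \ref{s:dga}, by adapting Tate's method of killing cycles \cite{Ta}. Theorems \ref{i:main}, \ref{i:estimates}, and \ref{i:char} are proved in Sections \ref{s:main}, \ref{s:estimates}, and \ref{s:char}, respectively.

Several ideas come from topology. Towers of ghosts are those of Christensen \cite{Ch}. Lemma \ref{odd} is a form of Baues' theorem \cite{Ba} that a simply connected space with reduced rational cohomology in odd degrees is rationally a wedge of spheres. The estimate by depth is modeled on the bound for Lusternik--Schnirelmann category due to F\'elix, Halperin, Jacobsson, L\"ofwall, and Thomas \cite{FHJLT}. The ring in Theorem \ref{i:char} was suggested by the Berstein--\v Svarc obstruction and its use in Dranishnikov's work on macroscopic dimension \cite{Dr}. None of these topological theorems is used in the proofs.

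\section{The ghost index of a local ring}\label{s:index}

Throughout, $(R,\fm,k)$ is a commutative noetherian local ring, $\eps\colon R\to k$ is the canonical surjection, and $K$ is the Koszul complex on a minimal generating set of $\fm$. Gradings are homological. Unless marked otherwise, tensor products and homomorphisms are taken over $R$. We often use that a complex of $k$-vector spaces is isomorphic in $\D(R)$ to its homology.

\begin{chunk}\emph{Levels.}\label{levels}
For a class $\mathsf A$ of objects of $\D(R)$, let $\mathsf A^{\star0}$ consist of the zero objects. Let $\mathsf A^{\star n}$ consist of the objects $X$ that fit in an exact triangle $X'\to X\to X''\to$ with $X'\in\mathsf A^{\star(n-1)}$ and $X''\in\mathsf A$.

Let $\cF$ be the class of complexes isomorphic to finite direct sums of suspensions of $k$. Following \cite[\S2]{ABIM}, $\lev M$ is the infimum of those $n$ for which $M$ is a retract of an object of $\cF^{\star n}$.

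We also need the class $\cV$ of complexes isomorphic to $\bigoplus_{i\le s}\shift^iV_i$ for some integer $s$ and some $k$-vector spaces $V_i$ of arbitrary rank. Tensoring with a finite free complex preserves $\cF$ and $\cV$, and hence $\cF^{\star n}$ and $\cV^{\star n}$.
\end{chunk}

The next lemma is a variant of \cite[2.2.4]{BV}.

\begin{lemma}\label{compact}
If $\HH(M)$ is finitely generated, then every morphism $M\to X$ with $X\in\cV^{\star n}$ factors through an object of $\cF^{\star n}$. In particular, if $M$ is a retract of such an $X$, then $\lev M\le n$.
\end{lemma}

\begin{proof}
We induce on $n$, the case $n=0$ being clear. Take a triangle $X'\to X\to V\to$ with $X'\in\cV^{\star(n-1)}$ and $V$ a bounded above graded vector space. As $M$ has a bounded below resolution by finite free modules, $M\to V$ factors through some $V_0\in\cF$. Form a triangle $M'\to M\to V_0\to$ and a morphism from it to the first triangle. By induction, $M'\to X'$ factors through some $X_0'\in\cF^{\star(n-1)}$. The homotopy pushout $X_0$ of $M\leftarrow M'\to X_0'$ fits in a triangle $X_0'\to X_0\to V_0\to$, and $M\to X$ factors through $X_0$.
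\end{proof}

\begin{chunk}\emph{Ghosts.}\label{ghosts}
An \emph{$n$-fold ghost} is a composition of $n$ ghosts; every morphism counts as a $0$-fold ghost. The Ghost Lemma, see \cite[1.1]{Ch}, says that if $M$ is a retract of an object of $\cV^{\star n}$, then any morphism out of $M$ becomes zero when followed by an $n$-fold ghost.

We call a morphism $f$ \emph{Tor-null} if $\Tor^R(k,f)=0$. In that case $k\lot f=0$ in $\D(R)$. By adjunction, $\RHom(f,R)$ is then a ghost.
\end{chunk}

\begin{chunk}\emph{Universal ghosts.}\label{tower}
Set $X^0=R$ and $X^{n+1}=\fm\lot X^n$. There are exact triangles
\[
X^{n+1}\longrightarrow X^n\longrightarrow k\lot X^n\longrightarrow{}\,.
\]
The second map becomes a split monomorphism after applying $k\lot-$, so the first one is Tor-null. With $Y^n=\RHom(X^n,R)$, the dual of $X^n\to R$ is therefore an $n$-fold ghost $g^n\colon R\to Y^n$. Complete it to a triangle
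\[
T^n\longrightarrow R\xrightarrow{\ g^n\ }Y^n\longrightarrow{}\,.
\]
The fiber of $Y^n\to Y^{n+1}$ is $\RHom(k\lot X^n,R)$, which is in $\cV$. The octahedral axiom gives $T^n\in\cV^{\star n}$. By the Ghost Lemma, every $n$-fold ghost out of $R$ factors through $g^n$.
\end{chunk}

\begin{chunk}\emph{Cohomology operators.}\label{operators}
An element $\zeta\in\Ext^i_R(k,k)$ is a morphism $k\to\shift^ik$, so it acts on $\HH(T\lot k)$, naturally in $T$. It can also be viewed as a linear form on $\Tor_i^R(k,k)$.

When $\chr k=0$ and $i\ge1$, let $\pi^i(R)$ be the space of those forms that vanish on products of elements of positive degree in the algebra $\Tor^R(k,k)$. These spaces make up the homotopy Lie algebra of $R$; see \cite[\S10]{Av}. Set
\[
\Pi=\begin{cases}\bigoplus_{i\ge1}\pi^{2i}(R)&\text{if }\chr k=0\,;\\ 0&\text{if }\chr k>0\,.\end{cases}
\]
Let $\zeta$ range over a homogeneous basis of $\Pi$, and define $\wk$ by an exact triangle
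\[
\wk\longrightarrow k\xrightarrow{\ (\zeta)\ }\bigoplus_\zeta\shift^{|\zeta|}k\longrightarrow{}\,,
\]
where $|\zeta|$ is the cohomological degree. The sum is also a product, since $\Pi$ has finite rank in each degree. One has $\HH_0(\wk)=k$, and $\wk\simeq k$ when $\chr k>0$.

For a triangle $T\xrightarrow{t}R\xrightarrow{g}Y\to$, the long exact sequences show that $\HH_0(g\lot\wk)=0$ holds if and only if
\begin{equation}\label{invariant}
\text{some $z\in\HH_0(T\lot k)$ satisfies $\Pi z=0$ and $t_*(z)\ne0$ in $k$.}\tag{$*$}
\end{equation}
\end{chunk}

\begin{chunk}\label{index}
The \emph{ghost index} of $R$ is the number
\[
\gind R=\sup\{n\mid\HH_0(g\lot\wk)\ne0\text{ for some $n$-fold ghost }g\colon R\to Y\}\,.
\]
By \ref{tower}, one has $\gind R\ge n$ if and only if $\HH_0(g^n\lot\wk)\ne0$.

As $\HH_0(\eps\lot\wk)\ne0$, one has $\gind R\ge n$ whenever $\eps$ is an $n$-fold ghost. The converse holds when $\chr k>0$. Indeed, $\Hom_{\D(R)}(Y,k)$ is the $k$-dual of $\HH_0(Y\lot k)$, so $\eps$ factors through $g$ if and only if $\HH_0(g\lot k)\ne0$. Thus the definition agrees with the one in the introduction.
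\end{chunk}

\section{Morphisms killed by finite free DG algebras}\label{s:dga}

In this section a \emph{DG algebra} is a non-negatively graded commutative DG $R$-algebra $B$ in which elements of odd degree square to zero, each $B_i$ is a finite free module, $B_0=R$, and $\HH_0(B)=k$. Its homology is then a $k$-vector space. We call $B$ \emph{finite} if $B_i=0$ for $i\gg0$. An example is $K$.

The following result contains Theorem \ref{i:kill}.

\begin{theorem}\label{kill}
For a morphism $g\colon R\to Y$ in $\D(R)$ the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $g\otimes F=0$ in $\D(R)$ for some finite free complex $F$ with $\HH(F)\ne0$.
\item $\HH_0(g\lot\wk)=0$.
\item $g\otimes B=0$ in $\D(R)$ for some finite DG algebra $B$.
\end{enumerate}
\end{theorem}

The proof is given at the end of the section. The first step is to kill as much homology as possible while staying among finite DG algebras.

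\begin{chunk}\label{tate}
For a cycle $v\in B_i$ with $i\ge1$, let $B[x]$ be the DG algebra obtained by adjoining a variable $x$ of degree $i+1$ with $\dd x=v$. The variable is exterior if $i$ is even and polynomial if $i$ is odd. The inclusion $B\subseteq B[x]$ is bijective in degrees at most $i$, and $\HH_i(B[x])$ is the quotient of $\HH_i(B)$ by the class of $v$.
\end{chunk}

\begin{lemma}\label{union}
There is a DG algebra $A$ that is the union of an ascending chain of finite DG algebras and has $\HH_i(A)=0$ for all even $i>0$. If $\chr k>0$, then $A$ can be chosen with $\HH_i(A)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Let $B$ be a finite DG algebra and $v\in B_i$ a cycle, $i\ge1$. If $i$ is even, then $B[x]$ is finite.

Suppose that $i$ is odd and $\chr k=p>0$. As $\dd(B_1)=\fm$, there is $u\in B_1$ with $\dd u=p$. In $B[x]$ consider the homogeneous element of even degree
\[
c=x^p-uvx^{p-1}\,.
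\]
Since $v^2=0$, one has $\dd c=pvx^{p-1}-pvx^{p-1}=0$. Thus $B[x]/(c)$ is a DG algebra. As $c$ is monic in $x$, the quotient is free over $B$ with basis $1,x,\dots,x^{p-1}$. It is therefore finite, and it agrees with $B[x]$ in degrees at most $i+1$.

Now start with $K$. For $i=1,2,\dots$ in turn, skipping odd $i$ when $\chr k=0$, kill a finite basis of the $i$th homology by these constructions. No step changes homology in lower degrees, so the union has the stated properties.
\end{proof}

In characteristic zero the remaining homology of $A$ is described by derivations.

\begin{chunk}\label{derivations}
Assume $\chr k=0$. A DG algebra $E$ with $\HH(E)=k$ is a free resolution of $k$, and $\HH(E\otimes k)=\Tor^R(k,k)$ as algebras. Let $\theta$ be an $R$-linear derivation of $E$ of degree $-2i<0$ that commutes with $\dd$. The composition of $\theta$ with $E\to k$ kills products of elements of positive degree, so $\theta$ represents an element of $\pi^{2i}(R)$. When $E$ is the acyclic closure of $k$, every element of $\pi^{2i}(R)$ is obtained in this way; see \cite[\S10.2]{Av}.
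\end{chunk}

\begin{lemma}\label{odd}
Assume $\chr k=0$, and let $A$ be a DG algebra with $\HH_i(A)=0$ for all even $i>0$. There is a family $(\zeta_\alpha)$ of homogeneous elements of $\Pi$ and an exact triangle
\[
A\longrightarrow k\xrightarrow{\ (\zeta_\alpha)\ }\bigoplus_\alpha\shift^{|\zeta_\alpha|}k\longrightarrow{}\,.
\]
\end{lemma}

\begin{proof}
Let $v$ be a cycle of odd degree with $[v]\ne0$. We claim that $A[x]$, where $\dd x=v$, again has no homology in positive even degrees.

Let $w=\sum_{j\le m}b_jx^j$, with $b_j\in A$, be a cycle of such a degree. We show that it is a boundary by induction on $m$; for $m=0$ this is the hypothesis. For $m\ge1$ one has
\[
\dd b_m=0\qquad\text{and}\qquad\dd b_{m-1}+mb_mv=0\,.
\]
If $b_m$ has positive degree, then it is a boundary, because that degree is even. If it has degree $0$, then $m[b_m][v]=0$ forces $[b_m]=0$ in $k$, as $\chr k=0$. In both cases $b_m=\dd b$ for some $b\in A$, and the induction hypothesis applies to $w-\dd(bx^m)$. The claim follows.

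Starting from $A[x]$, kill non-zero classes of odd degree one at a time, in order of increasing degree. By the claim, this produces a DG algebra $E\supseteq A[x]$ with $\HH(E)=k$, obtained by adjoining variables of even degree only.

The $A$-linear derivation of $A[x]$ with $\theta(x)=1$ commutes with $\dd$. It extends to such a derivation of $E$, one variable at a time. Indeed, if $x'$ is the next variable, then $\theta(\dd x')$ is a cycle of odd degree in $E$, hence a boundary, and we choose $\theta(x')$ with $\dd\theta(x')=\theta(\dd x')$.

Form a triangle $A\to k\xrightarrow{q}Z\to$. One may take $Z=E/A$. The connecting maps identify $\HH_j(Z)$ with $\HH_{j-1}(A)$ for $j\ge2$, with $[x]$ corresponding to $[v]$, and $\HH_j(Z)=0$ for $j\le1$. The derivation $\theta$ vanishes on $A$, so it induces a morphism $h\colon Z\to\shift^{|x|}k$ with $h_*[x]=1$. By \ref{derivations}, $hq$ is in $\Pi$.

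As $v$ was arbitrary, the morphisms $h\colon Z\to\shift^jk$ with $hq\in\Pi$ separate the elements of the finite dimensional vector space $\HH_j(Z)$. For each $j$ choose finitely many that induce a basis of its dual. Together they define an isomorphism from $Z$ to a product of suspensions of $k$, which is also their direct sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kill}]
Form a triangle $T\xrightarrow{t}R\xrightarrow{g}Y\to$. Condition (ii) is equivalent to \eqref{invariant}, and (iii) clearly implies (i).

(i)$\implies$(ii). Let $\tau\colon\End(F)\cong F\otimes\Hom(F,R)\to R$ be the evaluation map. The morphism $g\tau$ is adjoint to $g\otimes F$, so it is zero and $\tau$ factors through $t$. By naturality, it suffices to verify \eqref{invariant} for $\tau$ in place of $t$.

Set $\overline F=\HH(F\otimes k)$, which is non-zero by Nakayama's Lemma. Then $\HH(\End(F)\otimes k)=\End_k(\overline F)$, and $\tau_*$ is the alternating sum of traces. If $\chr k>0$, then $\Pi=0$, and any homogeneous idempotent of rank one will do.

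Suppose $\chr k=0$. Represent a homogeneous $\zeta\in\Pi$ by a derivation $\theta$ of the acyclic closure $E$. The maps induced by $\theta$ satisfy the Leibniz rule for the action of $\End(F)\otimes E$ on $F\otimes E$. Hence $\zeta$ acts on $\End_k(\overline F)$ as the commutator with its action on $\overline F$. Let $e$ be the projection of $\overline F$ onto its even part, or onto its odd part, chosen so that $e\ne0$. As $\zeta$ has even degree, it commutes with $e$. Thus $\Pi$ kills $e$, and $\tau_*(e)=\pm\operatorname{rank}e\ne0$ in $k$.

(ii)$\implies$(iii). Take $A$ as in Lemma \ref{union} and $z$ as in \eqref{invariant}. The class $z$ lifts to $\HH_0(T\otimes A)$: when $\chr k>0$ because $A\simeq k$, and when $\chr k=0$ by Lemma \ref{odd}. So $\HH_0(t\otimes A)$ maps onto $\HH_0(A)=k$, and hence $\HH_0(g\otimes A)=0$.

Represent $g$ by a cycle $y\in Y_0$. Then $y\otimes1$ is a boundary in $Y\otimes A$. Consequently $y\otimes1=\dd h$ for some $h\in Y\otimes B$, where $B\subseteq A$ is a finite DG algebra. The map $b\mapsto hb$ is a null-homotopy of $g\otimes B\colon B\to Y\otimes B$.
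\end{proof}

\section{Levels of perfect complexes}\label{s:main}

We can now prove Theorem \ref{i:main}, in a slightly more precise form.

\begin{theorem}\label{main}
If $F$ is a finite free complex with $\HH(F)\ne0$, then
\[
\sum_{n\in\mathbb Z}\lol\HH_n(F)\ge\lev F\ge\gind R+1\,.
\]
The number $\gind R$ is at most $\edim R-\depth R$, and some finite DG algebra $B$ has $\lev B=\gind R+1$.
\end{theorem}

\begin{proof}
The first inequality is \cite[6.2(3)]{ABIM}; it is vacuous unless $\HH(F)$ has finite length.

Suppose $\lev F=n<\infty$. Then $F\otimes\Hom(F,R)$ has level at most $n$. By the Ghost Lemma, $g^n$ composed with the evaluation map is zero, that is, $g^n\otimes F=0$. Theorem \ref{kill} yields $\HH_0(g^n\lot\wk)=0$, so $n\ge\gind R+1$ by \ref{index}.

The homology of $K$ is killed by $\fm$ and lies in degrees $0,\dots,\edim R-\depth R$. Taking $F=K$ thus gives the upper bound for $\gind R$.

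Finally, set $n=\gind R+1$. Then $\HH_0(g^n\lot\wk)=0$, so Theorem \ref{kill} provides a finite DG algebra $B$ with $g^n\otimes B=0$. This makes $B$ a retract of $T^n\otimes B$, which is in $\cV^{\star n}$. Lemma \ref{compact} gives $\lev B\le n$, and the opposite inequality has already been proved.
\end{proof}

\begin{corollary}\label{compare}
One has $\gind R\ge\codim\mathrm V_R(R)\ge\cnr R$.
\end{corollary}

\begin{proof}
The second inequality is part of \cite[Theorem C]{BGP}. The variety $\mathrm V_R(R)$ is a subset of the homogeneous spectrum of a graded polynomial ring $S$ over $k$. In \cite[\S2]{BGP} an exact functor is constructed from homologically finite complexes over $R$ to DG $S$-modules. It takes $k$ to a finite direct sum of suspensions of $S$. It takes $B$ to a DG module $M$ whose homology has non-empty support $\mathrm V_R(B)\subseteq\mathrm V_R(R)$.

By \cite[5.1]{ABIM}, the level of $M$ with respect to $S$ exceeds the codimension of that support. Exact functors do not raise levels, so $\lev B>\codim\mathrm V_R(R)$. Now choose $B$ as in Theorem \ref{main}.
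\end{proof}

When $R$ is complete intersection, $\cnr R=\edim R-\depth R$. Thus $\gind R$ has the same value, and both inequalities in Theorem \ref{main} are equalities for $F=K$. Over other rings it may be impossible to have both at once.

\begin{example}\label{sum}
For $R=k[x,y]/(x,y)^3$ one has $\gind R\le1$, but the least sum of Loewy lengths is $3$.

Indeed, a basis of $\HH_{\ge1}(K)$ is represented by cycles in $\fm^2K$. They span a subcomplex $K'\in\cF$ with $K/K'\simeq k$, so $\lev K\le2$.

The sum is $3$ for $F=R$. If it were at most $2$ for some $F$ with $\HH(F)\ne0$, then a suspension of $F$ would fit in a triangle $\shift^mk^a\to F\to k^b\to$ with $a,m\ge0$ and $b>0$. The Betti numbers $\beta_i$ of $k$ would then satisfy $b\beta_i=a\beta_{i-m-1}$ for $i\gg0$. So $(b-at^{m+1})\sum_i\beta_it^i$ would be a polynomial. However, $R$ is Golod, see \cite[\S5]{Av}, so
\[
\sum_i\beta_it^i=\frac{(1+t)^2}{1-4t^2-3t^3}=\frac{1+t}{1-t-3t^2}\,.
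\]
The poles $(-1\pm\sqrt{13})/6$ have different absolute values, a contradiction.
\end{example}

\section{Ext algebras and Koszul algebras}\label{s:estimates}

The two assertions of Theorem \ref{i:estimates} are proved in this section. Both lower bounds come from the following observation.

\begin{lemma}\label{lift}
If $f\colon X\to R$ is a composition of $n$ Tor-null morphisms and $\Ext_R(k,f)\ne0$, then $\eps$ is an $n$-fold ghost. In particular, $\gind R\ge n$.
\end{lemma}

\begin{proof}
Choose $h\colon\shift^{-i}k\to X$ with $fh\ne0$. In the composition
\[
R\xrightarrow{\ \RHom(f,R)\ }\RHom(X,R)\xrightarrow{\ \RHom(h,R)\ }\RHom(\shift^{-i}k,R)
\]
the first map is an $n$-fold ghost, by \ref{ghosts}, and $1$ goes to the non-zero class $fh$. The last complex is one of $k$-vector spaces, so some morphism from it to $k$ sends that class to $1$.
\end{proof}

\begin{theorem}\label{depth}
For $U=\Ext_R(k,k)$ one has $\gind R\ge\depth U$.
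\end{theorem}

\begin{proof}
Set $V^j=k\lot X^j$, with $X^j$ as in \ref{tower}. This is a direct sum of non-negative suspensions of $k$, finitely many in each degree, and is also their product. Hence $\Ext_R(V^j,k)$ is a free graded $U$-module, and composition gives an isomorphism
\[
\Ext_R(k,V^j)\cong\Hom_U(\Ext_R(V^j,k),U)\,.
\]
The maps $X^{j+1}\to X^j$ are Tor-null, so they induce zero on $\Ext_R(-,k)$. The compositions $V^j\to\shift X^{j+1}\to\shift V^{j+1}$ therefore make the modules $\Ext_R(\shift^jV^j,k)$ into a free resolution of the $U$-module $\Ext_R(R,k)=k$. It follows that $\Ext_U(k,U)$ is the cohomology of the complex
\[
0\to\Ext_R(k,V^0)\to\Ext_R(k,\shift V^1)\to\Ext_R(k,\shift^2V^2)\to\cdots\,.
\]

Pick a non-zero homogeneous $\xi\in\Ext_R(k,R)$. Suppose that it lifts to a class $\xi_j\in\Ext_R(k,X^j)$ for some $j<\depth U$. The image of $\xi_j$ in $\Ext_R(k,V^j)$ is a cocycle, and hence a coboundary. For $j=0$ it is thus zero. For $j\ge1$ it becomes zero once we subtract from $\xi_j$ a class that comes from $\Ext_R(k,\shift^{-1}V^{j-1})$; this does not change the image of $\xi_j$ in $\Ext_R(k,X^{j-1})$. So $\xi$ lifts to $\Ext_R(k,X^{j+1})$. By induction $\xi$ lifts to $X^n$ for each integer $n\le\depth U$, and Lemma \ref{lift} applies.
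\end{proof}

\begin{chunk}\label{linear}
Let $G$ be a commutative standard graded $k$-algebra with irrelevant ideal $\fn$. By \cite[4.3.1]{BH}, its regularity has the two descriptions
\[
\reg G=\max\{i+j\mid\HH^i_\fn(G)_j\ne0\}=\max\{j\mid\HH_i(K^G)_{i+j}\ne0\text{ for some }i\}\,,
\]
where $K^G$ is the Koszul complex on a basis of $G_1$.

The algebra $G$ is \emph{Koszul} if $\Tor^G_i(k,k)$ is concentrated in degree $i$ for each $i$. Induction on $j$, using the sequences $0\to\fn^{j+1}\to\fn^j\to\fn^j/\fn^{j+1}\to0$, then shows that $\Tor_i^G(k,\fn^j)$ is concentrated in degree $i+j$. In particular, the inclusions $\fn^{j+1}\subseteq\fn^j$ are Tor-null.
\end{chunk}

\begin{theorem}\label{koszul}
If $G$ is Koszul and $R=G_\fn$, then $\gind R=\reg G$. Thus, every finite free complex $F$ over $R$ with $\HH(F)\ne0$ satisfies
\[
\sum_{n\in\mathbb Z}\lol\HH_n(F)\ge\reg G+1\,.
\]
Equality holds for some $F$ if $G$ is artinian, or is Cohen--Macaulay with $k$ infinite.
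\end{theorem}

\begin{proof}
Set $r=\reg G$ and choose $i$ with $\HH^i_\fn(G)_{r-i}\ne0$. In internal degree $r-i$ consider the spectral sequence
\[
E_2^{p,q}=\Ext^p_G(k,\HH^q_\fn(G))_{r-i}\implies\Ext_G^{p+q}(k,G)_{r-i}\,.
\]
As $k$ has a linear resolution, $E_2^{p,q}$ is a subquotient of a sum of copies of $\HH^q_\fn(G)_{r-i+p}$. It thus vanishes for $p+q>i$. Also $E_2^{0,i}\ne0$, because $\fn$ kills the top component $\HH^i_\fn(G)_{r-i}$. No non-zero differential enters or leaves this term, so $\Ext^i_G(k,G)_{r-i}\ne0$.

On the other hand, $\Ext^i_G(k,G/\fn^r)_{r-i}$ is a subquotient of a sum of copies of $(G/\fn^r)_r=0$. Hence $\Ext_G(k,\fn^r)\to\Ext_G(k,G)$ is non-zero. Localizing, we get $\gind R\ge r$ from \ref{linear} and Lemma \ref{lift}.

For the opposite inequality, set $K^{[j]}=\bigwedge G_1\otimes_kG_j\subseteq K^G$. Then $\dd K^{[j]}\subseteq K^{[j+1]}$, and every cycle in $K^{[j]}$ with $j>r$ is a boundary. Choose a graded complement $W$ to the cycles in $K^{[r]}$. The sum $W\oplus\bigoplus_{j>r}K^{[j]}$ is an acyclic subcomplex of $G$-modules. The quotient by it has finite length and is killed by $\fn^{r+1}$. Filtering it by powers of $\fn$ gives $\lev K\le r+1$, so $\gind R\le r$ by Theorem \ref{main}.

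Under the last hypothesis $G$ has a linear system of parameters that is a regular sequence. The Koszul complex on it resolves a module of Loewy length $r+1$.
\end{proof}

\begin{example}
Let $R$ be the tensor product over $k$ of $m$ copies of $k[x,y]/(x,y)^2$. It is an artinian Koszul algebra of regularity $m$, so the least sum of Loewy lengths is $m+1$. Each factor is Golod and is not a hypersurface, so its support variety is the whole space, by \cite[Theorem D]{BGP}. By the K\"unneth formula the same holds for $R$. Hence $\codim\mathrm V_R(R)=\cnr R=0$.
\end{example}

\section{Dependence on the characteristic}\label{s:char}

In this section $k$ is any field, $C=k[a,b,x,y]/(a^2,b^2,x^2,y^2)$ with maximal ideal $\fn$, and $R$ is the quotient of $C[z,w]$ by the ideal generated by
\begin{gather*}
axy,\quad bxy,\quad az,\quad bz,\quad xz,\quad aw,\quad bw,\quad z^2,\quad zw,\quad w^2,\\
yz-aby,\qquad xw-aby,\qquad yw-abx\,.
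\end{gather*}
In view of Theorem \ref{main}, the next result proves Theorem \ref{i:char}. It also shows that $\wk$ cannot be replaced by $k$ in characteristic zero.

\begin{theorem}\label{char}
The map $\eps\colon R\to k$ is not a $3$-fold ghost; thus $\gind R\le2$ when $\chr k>0$. When $\chr k=0$ one has $\gind R=3$.
\end{theorem}

Give $a,b,x,y$ degree $1$ and $z,w$ degree $2$. The relations yield
\[
R_1=C_1\,,\quad R_2=C_2\oplus kz\oplus kw\,,\quad R_3=k\,abx\oplus k\,aby\,,\quad R_{\ge4}=0\,.
\]
The algebra $C$ is Koszul and self-injective, with socle $C_4$. We work with complexes of graded modules, and with morphisms that preserve internal degrees.

\begin{chunk}\emph{Weights.}\label{weights}
An element of homological degree $i$ and internal degree $j$ has \emph{weight} $j-i$. A complex over $R$ or $C$ is \emph{generated in weights $\ge s$} if it has a bounded below resolution by finite free modules whose basis elements have weights $\ge s$. When its homology is bounded below and degreewise finite, this means that $\Tor(k,-)$ has weights $\ge s$. For such a complex $X$ the following hold.
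\begin{enumerate}[\quad(1)]
\item If $\HH(Z)$ has weights $<s$, then every morphism $X\to Z$ is zero.
\item If $\HH(Z)$ has weights $\ge s'$, then $\HH(Z\lot X)$ has weights $\ge s+s'$.
\end{enumerate}
For (1), construct a null-homotopy by induction on homological degree: the obstruction at a basis element is a class in $\HH(Z)$ of the same weight. For (2), filter the resolution by homological degree.
\end{chunk}

\begin{chunk}\label{diagonal}
The natural map takes $\Tor^C(k,k)$ isomorphically onto the part of weight $0$ of $\Tor^R(k,k)$, and the rest has positive weights.

Indeed, $\Tor^C(k,k)$ has weight $0$ since $C$ is Koszul. The bar construction shows that there are no negative weights, and that the part of weight $0$ depends only on $R_1$ and on the kernel of $R_1\otimes_kR_1\to R_2$. These are the same for $C$ and for $R$.
\end{chunk}

Let $L$ be the complex $C(1)^2\to C(2)$, $(f,h)\mapsto xf-yh$, in homological degrees $0$ and $-1$. Define a chain map $\varphi\colon C\to L$ by $\varphi(1)=(x,y)$.

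\begin{lemma}\label{lambda}
The map $\varphi$ factors as $C\to R\xrightarrow{\lambda}L$, where $\lambda$ is $C$-linear and the homology of its fiber has weights $\le2$.
\end{lemma}

\begin{proof}
Set $\lambda(1)=(x,y)$, $\lambda(z)=(abx,0)$, and $\lambda(w)=(aby,abx)$. These are cycles, and the defining relations of $R$ in degree $3$ are respected. As $L_0$ vanishes in degrees $\ge4$, this defines a $C$-linear map.

One has $\lambda(aby)=(abxy,0)$ and $\lambda(abx)=(0,abxy)$, so $R_3\to\HH_0(L)_3$ is bijective. The space $\HH_0(L)_2$ is the kernel of a surjection $C_3^2\to C_4$, so it has rank $7$. The images of $ax,bx,ay,by,ab,z,w$ are linearly independent, so they span it.

Thus $\HH_0(\lambda)$ has kernel in degrees $\le2$ and cokernel in degrees $\le1$. Also, $\HH_{-1}(L)=(C/(x,y))(2)$ lies in degrees $\le0$. These three modules are the homology of the fiber in homological degrees $0$, $-1$, and $-2$.
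\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Let $\nu\colon N\to C$ be the fiber of $\varphi$. Up to sign, $N$ is the complex $C\to C(1)^2\to C(2)$ in degrees $0,-1,-2$. It is minimal, its basis elements have weight $0$, and $\HH_0(\nu\otimes_Ck)$ is surjective.

Write $X_C^3$ and $X_R^3$ for the complexes $X^3$ of \ref{tower}, formed over $C$ and over $R$. Together with $\nu$, their maps to $C$ and $R$ give morphisms
\[
\mu_C\colon X_C^3\otimes_CN\to C\qquad\text{and}\qquad\mu_R\colon X_R^3\otimes_CN\to R\,.
\]
The source of $\mu_C$ is generated in weights $\ge3$. Since $\varphi\nu=0$, the composition of $\mu_C$ with $C\to R$ factors through the fiber of $\lambda$. It is therefore zero, by Lemma \ref{lambda} and \ref{weights}(1). By adjunction, $\mu_R$ factors through the cone of
\[
R\lot_C(X_C^3\otimes_CN)\longrightarrow X_R^3\otimes_CN\,.
\]
By \ref{diagonal}, the map $\Tor^C(k,\fn)\to\Tor^R(k,\fm)$ is an isomorphism onto the part of lowest weight, namely $1$. The K\"unneth formula then shows that the cone is generated in weights $\ge4$. As $R_{\ge4}=0$, we get $\mu_R=0$ from \ref{weights}(1).

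Now $\mu_R$ is adjoint to $g^3\circ(R\otimes_C\nu)$, so that composition is zero. Hence $\HH_0(g^3\lot k)=0$, and $\eps$ does not factor through $g^3$. By \ref{tower} and \ref{index}, this proves the first assertion.

Assume from now on that $\chr k=0$. Since $\fm^4=0$, one has $\lev R\le4$, and so $\gind R\le3$. The inclusion $\fn^3\subseteq C$ induces a morphism in $\D(R)$:
\[
g\colon R\longrightarrow Y=\RHom_C(\fn^3,R)\,.
\]
By \ref{linear} the inclusion is a composition of three Tor-null maps over $C$. The isomorphism $\RHom_R(k,\RHom_C(-,R))\cong\RHom_R(k\lot_C-,R)$ shows that $g$ is a $3$-fold ghost. It remains to prove $\HH_0(g\lot\wk)\ne0$.

Let $\overline C=k[x]/(x^2)$, viewed as a quotient of $R/R_{\ge2}=C/\fn^2$. Let $\Gamma$ be the complex $\overline C(-1)\xrightarrow{x}\overline C$ in degrees $1$ and $0$. There is a triangle
\[
\Gamma\longrightarrow k\xrightarrow{\ \chi\ }\shift^2k(-2)\longrightarrow
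\]
over $\overline C$, and hence over $R$. Products of elements of $\Tor_1^{\overline C}(k,k)$ vanish, and $\Tor^R(k,k)\to\Tor^{\overline C}(k,k)$ is a map of algebras, so $\chi\in\pi^2(R)$. Thus $\wk\to k$ lifts to a morphism $\wk\to\Gamma$ in $\D(R)$, which is bijective on $\HH_0$. It therefore suffices to show that the class $g(1)\otimes1$ is non-zero in $\HH_0(Y\lot_R\Gamma)$.

We first show that it is non-zero in $\HH_0(Y\lot_C\Gamma)$. As $C$ is self-injective and $(0:\fn^3)=\fn^2$, one has $\RHom_C(\fn^3,L)\simeq(C/\fn^2)\otimes_CL$. Since $\fn^2\Gamma=0$, the map $\lambda$ induces morphisms
\[
Y\lot_C\Gamma\longrightarrow\big((C/\fn^2)\otimes_CL\big)\lot_C\Gamma\longrightarrow L\otimes_C\Gamma\,.
\]
They take $g(1)\otimes1$ to the class of $\varphi(1)\otimes1=(x,0)\in L_0\otimes_C\Gamma_0$. Up to signs, the boundary of $(f,h)\in L_0\otimes_C\Gamma_1=\overline C{}^2$ has components $(xf,xh)$ in $L_0\otimes_C\Gamma_0$ and $xf$ in $L_{-1}\otimes_C\Gamma_1$. If the second component vanishes, then the first is not $\pm(x,0)$. So the class is non-zero.

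Next we show that $\HH(Y)$ has weights $\ge-1$. Let $P$ be the minimal free resolution of $\fn^3$ over $C$; its basis elements have weight $3$. The part of weight $j$ in $Y=\Hom_C(P,R)$ consists of the maps that send the basis into $R_{j+3}$, and the differential raises weights by $1$. The map $C\to R$ is bijective in degrees $\le1$ and injective in degree $2$. Therefore, in weights $\le-2$ the homology of $Y$ agrees with that of $\Hom_C(P,C)$. The latter is $C/\fn^2$, which has weights $0$ and $1$.

Finally, let $Z$ be the cone of $R\lot_C\Gamma\to\Gamma$. By \ref{diagonal} and the triangle for $\Gamma$, it is generated in weights $\ge1$. By \ref{weights}(2), $\HH(Y\lot_RZ)$ has weights $\ge0$. So in the exact sequence
\[
\HH_1(Y\lot_RZ)_0\longrightarrow\HH_0(Y\lot_C\Gamma)_0\longrightarrow\HH_0(Y\lot_R\Gamma)_0
\]
the first term, which has weight $-1$, is zero. The class $g(1)\otimes1$ thus has non-zero image in the last term, as required.
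\end{proof}

\end{document}
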